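\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{A short proof of the stability of peakons\\ for the Degasperis-Procesi equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The peakons of the Degasperis-Procesi equation were shown by Lin and
Liu to be orbitally stable among solutions with nonnegative momentum density.
We give a short proof of their theorem, including all of its explicit
estimates. The decisive inequality between the conserved quantities is obtained
by applying the arithmetic-geometric mean inequality twice. It requires neither
an analysis of critical points nor closeness to a peakon.
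\end{abstract}

\section{Introduction}

The Degasperis-Procesi (DP) equation
\begin{equation}
y_t+uy_x+3u_xy=0,\qquad y=u-u_{xx},\qquad x\in\R,\ t>0, \label{DP}
\end{equation}
is an integrable model of shallow water waves \cite{DP,DHH}, closely related to
the Camassa-Holm (CH) equation \cite{CH}. Written in the nonlocal form
\begin{equation}
u_t+\tfrac12\partial_x\left(u^2+3(1-\partial_x^2)^{-1}u^2\right)=0, \label{DPw}
\end{equation}
it has the peaked traveling waves, or peakons,
\[
u(t,x)=c\varphi(x-ct),\qquad \varphi(x)=e^{-|x|},\quad c>0.
\]
Two of its conserved quantities are
\[
E_2(u)=\int_\R yv\,dx=\int_\R(u^2-3uv)\,dx,\qquad E_3(u)=\int_\R u^3\,dx,
\]
where $v=(4-\partial_x^2)^{-1}u$. The first defines a norm
$\|u\|_X=E_2(u)^{1/2}$ equivalent to that of $L^2$. Our purpose is to give a
simple proof of the following theorem of Lin and Liu \cite{LL}.

\begin{theorem}[Stability]\label{th1}
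Let $c>0$ and $0<\varepsilon<\frac12$. Suppose that $u_0\in H^s$, $s>3/2$, that
$y_0=u_0-\partial_x^2u_0$ is a finite nonnegative Radon measure, and that
\[
\|u_0-c\varphi\|_X<c\varepsilon,\qquad |E_3(u_0)-E_3(c\varphi)|<c^3\varepsilon .
\]
Let $u$ solve \eqref{DPw} with $u(0)=u_0$, and let $\xi_1(t)$ be any point at
which $v(t,\cdot)$ attains its maximum $M_1(t)$. Then
\begin{equation}
\sup_{t\ge0}\|u(t,\cdot)-c\varphi(\cdot-\xi_1(t))\|_X<3c\,\varepsilon^{1/4}
\label{T1}
\end{equation}
and, for all $t\ge0$,
\begin{equation}
\left|M_1(t)-\frac c6\right|\le c\sqrt{2\varepsilon}. \label{T2}
\end{equation}
Furthermore, if $M_1(t)\ge M_2(t)\ge\cdots$ are the $n$ local maxima of
$v(t,\cdot)$ and $m_1(t)\ge m_2(t)\ge\cdots$ are its $n-1$ local minima, where
$n=\infty$ is allowed, then
\begin{equation}
\sum_{i=2}^n\left(M_i^2(t)-m_{i-1}^2(t)\right)<2c^2\sqrt\varepsilon. \label{T3}
\end{equation}
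\end{theorem}

The general scheme comes from the work of Constantin and Strauss \cite{CS} on
the CH equation. The distance from $u$ to the orbit of the peakon is determined
by $E_2(u)$ and $M=\max v$, and $M$ is controlled by the inequality
\begin{equation}
E_3(u)\le18ME_2(u)-72M^3. \label{key}
\end{equation}
The difficulty of the theorem lies in proving \eqref{key}.

Two proofs of it are known to us. Lin and Liu \cite{LL} cut the line at all
local extrema of $v$ and define on each piece
\[
g=2v+v_{xx}\mp3v_x,\qquad h=16v-v_{xx}\mp6v_x .
\]
They evaluate $\int g^2$ and $\int hg^2$ by repeated integration by parts, prove
$h\le18M$, and then eliminate the secondary extrema by algebraic inequalities.
Kabakouala \cite{Ka} simplified this by cutting only at the global maximum. He
uses the same two integral identities. To recover $h\le18M$, he shows that $v$
is $C^2$-close to the profile associated with the peakon, has a single extremum
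on a fixed large interval, and is small outside it. This calls for a continuity
argument in time, and gives \eqref{T1} for small $\varepsilon$ with an
unspecified constant. (He also dispenses with the hypothesis on $E_3$.)
Khorbatly and Molinet \cite{KM} later added a dynamical argument to treat
momentum densities that are first negative and then positive.

Our proof of \eqref{key} uses neither of the two integral identities, and the
cubic term is never integrated by parts. Normalize $M=\frac16$ and put
$q=\sqrt{1-6v}$. The sign of $y$ gives $u\le1$, and hence
\[
(1-u)^3+q^3+q^3\ge3(1-u)q^2 .
\]
This pointwise inequality removes $u$ from the Liapunov functional $3E_2-E_3$
and leaves an integral involving only $v$ and $v_x$. That integral is bounded
from below by means of $a^2+b^2\ge2|ab|$, the classical device of Bogomolny
\cite{B} and Modica and Mortola \cite{MM}. The reduction to a first order
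integral, in Lemma \ref{lekey}, is the new step. The remaining ingredients are
short computations taken or adapted from \cite{LL,Ka}, and we prove them in
full. Only global existence and the persistence of the sign of $y$ are quoted.

Section 2 contains the facts needed about the flow and the sign condition.
Inequality \eqref{key} and Theorem \ref{th1} are proved in Section 3.

\medskip
\noindent\textit{Notation.} Function spaces and integrals without limits are
over $\R$. For $u\in H^1$ we always write $y=(1-\partial_x^2)u\in H^{-1}$ and
$v=(4-\partial_x^2)^{-1}u\in H^3$. Thus $v\in C^2$, and $v$ and $v_x$ vanish at
infinity. Integrals and convolutions involving $y$ are $H^{-1}$--$H^1$
pairings, and $y\ge0$ is meant in the sense of distributions.

\section{Preliminaries}

The operators $(1-\partial_x^2)^{-1}$ and $(4-\partial_x^2)^{-1}$ act by
convolution with $\frac12\varphi$ and $\frac14\varphi^2$, respectively. Set
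\[
L=(1-\partial_x^2)(4-\partial_x^2)^{-1}=1-3(4-\partial_x^2)^{-1}.
\]
This is a self-adjoint Fourier multiplier with symbol between $\frac14$ and $1$,
and $\|u\|_X^2=\int u\,Lu\,dx$. Since $u=4v-v_{xx}$, we also have
\begin{equation}
\int uv\,dx=\int(4v^2+v_x^2)\,dx. \label{uv}
\end{equation}

We use the standard result on the Cauchy problem.

\begin{lemma}[\cite{Y,LY}; see also \cite{ELY}]\label{lewp}
Let $u_0\in H^s$, $s>3/2$, and let $y_0$ be a finite nonnegative Radon measure.
Then \eqref{DPw} has a unique solution
$u\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$ with $u(0)=u_0$, and
$y(t,\cdot)\ge0$ for all $t\ge0$.
\end{lemma}

These solutions conserve $E_2$ and $E_3$. Indeed, \eqref{DPw} reads
$u_t=-\frac12\partial_xL^{-1}(u^2)$ and $\partial_xL^{-1}$ is skew-symmetric, so
\[
\frac{d}{dt}E_2=-\int u\,\partial_x(u^2)\,dx=0,\qquad
\frac{d}{dt}E_3=-\frac32\int u^2\,\partial_xL^{-1}(u^2)\,dx=0 .
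\]

The next bound is implicit in \cite{LL}. The proof by comparison of kernels is
that of \cite{Ka}.

\begin{lemma}\label{lesign}
If $u\in H^1$ and $y\ge0$, then $0\le u\le6v$.
\end{lemma}

\begin{proof}
We have $u=\frac12\varphi*y\ge0$ and
$u-3v=Lu=\frac14\varphi^2*y\le\frac14\varphi*y=\frac12u$.
\end{proof}

\section{Proof of stability}

From $(1-\partial_x^2)\varphi=2\delta$ we get $L\varphi=\frac12\varphi^2$.
Consequently
\[
E_3(\varphi)=\frac23,\qquad E_2(\varphi)=\frac12\int\varphi^3\,dx=\frac13 .
\]
We begin with the distance formula of \cite{LL}.

\begin{lemma}\label{ledist}
For $u\in H^1$ and $\xi\in\R$,
\[
\|u-\varphi(\cdot-\xi)\|_X^2=E_2(u)+\tfrac13-4v(\xi).
\]
\end{lemma}

\begin{proof}
Expand the square and use
$\int u\,L\varphi(\cdot-\xi)\,dx=\frac12(\varphi^2*u)(\xi)=2v(\xi)$.
\end{proof}

We now come to the main step.

\begin{lemma}\label{lekey}
Let $u\in H^1$ satisfy $M=\max v>0$ and $u\le6M$. Then
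\[
E_3(u)\le18ME_2(u)-72M^3 .
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree three, so we may assume $M=\frac16$. We
must then show that $3E_2(u)-E_3(u)\ge\frac13$.

Put $r=1-6v\ge0$ and $q=\sqrt r$. Since $1-u\ge0$, the arithmetic-geometric mean
inequality gives
\begin{equation}
(1-u)^3+2q^3\ge3(1-u)q^2 . \label{amgm}
\end{equation}
The right side equals $3q^2-3u+18uv$, so \eqref{amgm} says that
\[
3u^2-u^3-18uv\ge3q^2-2q^3-1 .
\]
Adding $36v^2=(1-q^2)^2$ to both sides, we obtain
\begin{equation}
3u^2-u^3-18uv+36v^2\ge(q-q^2)^2=(\sqrt r-r)^2 . \label{point}
\end{equation}
By \eqref{uv}, \eqref{point} and $r_x=-6v_x$,
\begin{align*}
3E_2(u)-E_3(u)&=\int\left(3u^2-u^3-9uv\right)dx\\
&=\int\left(3u^2-u^3-18uv+36v^2+9v_x^2\right)dx\\
&\ge\int\left((\sqrt r-r)^2+\tfrac14r_x^2\right)dx
\ \ge\ \int|\sqrt r-r|\,|r_x|\,dx .
\end{align*}
The function $r$ is $C^1$, tends to $1$ at $\pm\infty$, and vanishes at a
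maximum point $\xi$ of $v$. The last integral is therefore at least
\[
-\int_{-\infty}^\xi(\sqrt r-r)r_x\,dx+\int_\xi^\infty(\sqrt r-r)r_x\,dx
=2\int_0^1(\sqrt\sigma-\sigma)\,d\sigma=\frac13 .\qedhere
\]
\end{proof}

The last lemma is needed only for \eqref{T3}. It is the identity for
$\int g^2$ in \cite{LL}, written so that the line does not have to be cut.

\begin{lemma}\label{levar}
For $u\in H^1$ we have $12\int v|v_x|\,dx\le E_2(u)$.
\end{lemma}

\begin{proof}
First, $E_2(u)=\int(4v-v_{xx})(v-v_{xx})\,dx=\int(4v^2+5v_x^2+v_{xx}^2)\,dx$.
Since $\int vv_{xx}\,dx=-\int v_x^2\,dx$ and
$v_{xx}|v_x|=\frac12(v_x|v_x|)_x$ has integral zero, it follows that
\[
0\le\int\left(2v+v_{xx}-3|v_x|\right)^2dx=E_2(u)-12\int v|v_x|\,dx .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Replacing $u(t,x)$ by $c^{-1}u(t/c,x)$, we may take $c=1$. Fix $t\ge0$ and drop
it from the notation. The conservation laws and the hypotheses give
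\begin{equation}
\left|E_2(u)-\tfrac13\right|<\varepsilon\left(\tfrac2{\sqrt3}+\varepsilon\right)
<2\varepsilon,\qquad \left|E_3(u)-\tfrac23\right|<\varepsilon . \label{close}
\end{equation}
In particular $u\ne0$. By Lemmas \ref{lewp} and \ref{lesign},
$0\le u\le6v\le6M_1$, so $M_1>0$ and Lemma \ref{lekey} applies. Together with
\eqref{close} it yields
\begin{align*}
72\left(M_1-\tfrac16\right)^2\left(M_1+\tfrac13\right)
&=72M_1^3-6M_1+\tfrac23\\
&\le18M_1\left(E_2(u)-\tfrac13\right)-\left(E_3(u)-\tfrac23\right)
<36\varepsilon\left(M_1+\tfrac13\right).
\end{align*}
Hence $|M_1-\frac16|<\sqrt{\varepsilon/2}$, which proves \eqref{T2}. By Lemma
\ref{ledist},
\begin{equation}
\|u-\varphi(\cdot-\xi_1)\|_X^2
=\left(E_2(u)-\tfrac13\right)+4\left(\tfrac16-M_1\right)
<2\varepsilon+2\sqrt{2\varepsilon}<3\sqrt{2\varepsilon}. \label{dist}
\end{equation}
This bound is independent of $t$, and $3\sqrt2<9$, so \eqref{T1} follows.

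To prove \eqref{T3}, let $k\le n$ be finite. Let $x_1<\dots<x_k$ be the points
carrying the local maxima $M_1,\dots,M_k$, in some order, and choose a local
minimum point $z_i\in(x_i,x_{i+1})$ for each $i<k$. Adding up the increments of
$v^2$ along $-\infty,x_1,z_1,\dots,z_{k-1},x_k,+\infty$, we find
\[
\int v|v_x|\,dx=\frac12\int|(v^2)_x|\,dx
\ge\sum_{i=1}^kv(x_i)^2-\sum_{i=1}^{k-1}v(z_i)^2
\ge\sum_{i=1}^kM_i^2-\sum_{i=1}^{k-1}m_i^2,
\]
because $v\ge0$ and $m_1,\dots,m_{k-1}$ are the largest local minima. On the
other hand, Lemma \ref{levar}, the inequality $-12M_1^2\le\frac13-4M_1$, and
\eqref{dist} give
\begin{equation}
\int v|v_x|\,dx-M_1^2\le\frac1{12}\left(E_2(u)+\frac13-4M_1\right)
<\frac14\sqrt{2\varepsilon}. \label{var}
\end{equation}
Thus $\sum_{i=2}^k(M_i^2-m_{i-1}^2)<\frac14\sqrt{2\varepsilon}$ for every finite
$k\le n$, which implies \eqref{T3}.
\end{proof}

\begin{remark}
(1) The choice of $q$ is dictated by the peakon. For $u=\varphi$ one has
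$6v=2\varphi-\varphi^2$, so $q=1-u$ and $3|v_x|=q-q^2$. These are exactly the
cases of equality in the two pointwise inequalities used in Lemma \ref{lekey}.
Inequality \eqref{amgm} expresses the convexity of $3u^2-u^3$ for $u\le1$.
Convexity of such a cubic below the maximal height also plays a role in the
construction of Whitham solitary waves in \cite{AES}.

(2) Estimate \eqref{var} bounds the total variation of $v^2$. It is a form of
\eqref{T3} that holds even when the extrema of $v$ cannot be listed in
decreasing order.

(3) The proof works at each fixed time and uses only $u\in H^1$, $y\ge0$ and
\eqref{close}. It therefore applies without change to the global weak solutions
of \cite{ELY} with $y_0\ge0$, for which the sign of $y$ persists and $E_2$ and
$E_3$ are conserved (see \cite[Section 2]{KM}).
\end{remark}

\end{document}
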